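\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{cleveref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\poly}{\mathsf{poly}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\vx}{\mathbf{x}}
\newcommand{\vy}{\mathbf{y}}
\newcommand{\va}{\mathbf{a}}
\newcommand{\vc}{\mathbf{c}}
\newcommand{\ve}{\mathbf{e}}
\newcommand{\vk}{\mathbf{k}}
\newcommand{\vw}{\mathbf{w}}

\begin{document}

\title{Deterministic interpolation of sparse rational functions\\ with small integer coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
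\maketitle

\begin{abstract}
Deterministic polynomial-time algorithms for interpolating sparse multivariate polynomials go back to the 1980s. For quotients of sparse polynomials, the known polynomial-time algorithms all use randomness.

We give a deterministic algorithm that recovers coprime $f,g\in\Z[x_1,\dots,x_n]$ from a black box for $f/g$. It runs in time polynomial in $n$, the degree, and the $\ell_1$-norms of $f$ and $g$. This derandomizes sparse rational interpolation when the degree and the coefficients are polynomially bounded. The case of exponentially large coefficients remains open.

The main tool is a local-to-global theorem for Fourier sparsity. We construct polynomially many subspaces of $\F_p^n$ of constant dimension, such that any function which is sparse on each of them agrees with a globally sparse function on a hitting set.
\end{abstract}

\section{Introduction}\label{sec:intro}

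\paragraph{The rational interpolation problem.}
Suppose a rational function $\varphi=f/g$ in $n$ variables is hidden in a black box, where $f$ and $g$ are coprime polynomials with few monomials. On input a point, the box returns the value of $\varphi$, or reports that $g$ vanishes there. The task is to list the monomials and coefficients of $f$ and $g$.

When $g=1$, the task is solved in deterministic polynomial time by the algorithms of Ben-Or and Tiwari \cite{BT88} and of Klivans and Spielman \cite{KS01}. For general $g$, Kaltofen and Trager \cite{KT90} showed how to separate the numerator from the denominator using randomness, and faster randomized algorithms followed \cite{KY07,CL11,HL21}. The deterministic problem was studied by Grigoriev, Karpinski and Singer \cite{GKS94}. Their algorithm needs neither a degree bound nor coprimality, but it takes time exponential in the number of monomials. Huang and Gao \cite{HG17} considered bounded integer coefficients, as we do. Their algorithm is deterministic in one variable and probabilistic in several. To our knowledge, no deterministic polynomial-time algorithm was known even for polynomial degree and coefficients in $\{0,\pm1\}$.

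\paragraph{Spurious common factors.}
The natural approach is to restrict $\varphi$ to a curve. The restrictions of $f$ and $g$ may then acquire a common factor, which cancels and cannot be seen through the black box. Avoiding this means finding a point where a resultant of $f$ and $g$ is nonzero.

If the individual degrees are bounded, this resultant is sparse; see \cite{CS26} for recent deterministic algorithms in that regime. In general it may have exponentially many monomials. It does have small constant-depth circuits \cite{AW24}, so a good point can be found in subexponential time by \cite{LST21}. We are not aware of a better deterministic bound.

\paragraph{Our results.}
Let $\|f\|_1$ denote the sum of the absolute values of the coefficients of $f$.

\begin{theorem}\label{thm:main}
Let $f,g\in\Z[x_1,\dots,x_n]$ be nonzero and coprime over $\Q$, with degrees at most $d$ and $\|f\|_1,\|g\|_1\le H$. There is a deterministic algorithm that, given $n$, $d$, $H$ and a black box for $f/g$, outputs $f$ and $g$ up to a common constant factor. It queries only positive integer points and uses $\poly(n,d,H)$ bit operations.
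\end{theorem}

So if $f$ and $g$ have at most $s$ monomials, with coefficients of absolute value $\poly(n,d,s)$, the running time is $\poly(n,d,s)$. We stress that the dependence is on $H$, and not on $\log H$. Thus \Cref{thm:main} settles the problem when degrees and coefficients are measured in unary, and it does not settle it for coefficients in binary. The exponent of the running time is a very large constant, which we have not tried to reduce.

The proof rests on a statement about Fourier sparsity. A \emph{term} of a function on an $\F_p$-vector space is a character with nonzero Fourier coefficient. The functions may take values in any complex vector space.

\begin{theorem}\label{thm:local}
Given $n\ge1$ and $T\ge2$, one can compute a number $p_0\le\poly(n,T)$ with the following property. For every prime $p>p_0$ one can compute, in time $\poly(n,T,\log p)$, a list $\cL$ of $\poly(n,T)$ subspaces of $\F_p^n$ of dimension at most $2^{32}$, and a sublist $\cS$, such that:
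\begin{enumerate}
\item[(1)] every nonzero function on $\F_p^n$ with at most $4nT^2$ terms is nonzero at some point of some member of $\cS$;
\item[(2)] if $\Phi$ is a function on the union of $\cL$ with at most $T$ terms on each member of $\cL$, then some function on $\F_p^n$ with at most $nT$ terms agrees with $\Phi$ on every member of $\cS$.
\end{enumerate}
\end{theorem}

\paragraph{Our techniques.}
We restrict $\varphi$ to curves $z\mapsto(a_1z^{w_1},\dots,a_nz^{w_n})$, where $\vw$ separates the monomials of $f$ and $g$, and the $a_i$ are roots of unity. We cannot see the spurious common factor on such a curve. We can, however, compare its degree on two curves, since a smaller common factor leaves a larger visible denominator. The algorithm is a local search on $\va$ that lowers this degree.

The point to prove is that the search never gets stuck. If it did, the common factor $C$ would extend to each of many low-dimensional tori through $\va$. On such a torus, let $F$ and $G$ be the restrictions of $f$ and $g$, and put $A=FC'/C$ and $B=GC'/C$. These polynomials satisfy $AG=BF$. They also have small norm and integral coefficients, so they are sparse, even if $C$ is not. \Cref{thm:local} assembles these local pairs into one global sparse pair, and this contradicts the coprimality of $f$ and $g$.

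To prove \Cref{thm:local}, we view the space as a space of matrices, and reduce it to subspaces of smaller dimension. In one step of this reduction we isolate a term, extend it to a global character, subtract it, and repeat. It suffices to separate \emph{most} terms at each step. This is cheap when the dimension is large, and it is the reason that the total size is polynomial.

\paragraph{Comparison with earlier methods.}
Several ingredients have precedents. Bounding the number of terms of an auxiliary integer polynomial by its Euclidean norm is the idea of Ljunggren \cite{Lju60} and Schinzel \cite{Sch69}. The polynomial $FC'/C$ is a standard device in factoring algorithms \cite{BHKS09}. An extra homogenizing variable is used for rational interpolation in \cite{CL11,HL21}. We take the weight vectors from \cite{KS01}, and we combine the runs for different weights by a majority vote as in \cite{MQ17}.

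The case $k=1$ of \Cref{lem:isolate} is a form of the expansion of multiplicity codes, due to Kalev and Ta-Shma \cite{KT22}. The proof we include is in the style of the tangency bounds of \cite{ESZ16}. Comparing rows with columns, and composing such tests recursively, come from low-degree testing and probabilistically checkable proofs \cite{AS98,PS94}. We have not seen \Cref{thm:local} or \Cref{prop:descent} before.

\paragraph{Organization.}
\Cref{sec:prel} fixes notation and collects standard facts. \Cref{sec:local} proves \Cref{thm:local}, and does not involve rational functions. \Cref{sec:factors} shows that the local search makes progress. \Cref{sec:alg} gives the algorithm and proves \Cref{thm:main}.

\section{Preliminaries}\label{sec:prel}

\paragraph{Notation.}
We write $[m]=\{1,\dots,m\}$, and $\ve_i$ for the $i$th unit vector. Points are multiplied coordinatewise, and $z^\vw=(z^{w_1},\dots,z^{w_n})$. For an $r\times n$ integer matrix $\pi$ and $\vy=(y_1,\dots,y_r)$, the tuple $\vy^\pi$ has $i$th coordinate $\prod_jy_j^{\pi_{ji}}$. The norm $\|\cdot\|_2$ of a polynomial is the Euclidean norm of its coefficient vector. We assume $d\ge1$.

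\paragraph{Sparse functions.}
Let $p$ be a prime and $\omega=e^{2\pi i/p}$. A function $\Phi$ from a finite-dimensional $\F_p$-space $W$ to a complex vector space has a unique expansion
\[
\Phi(\vc)=\sum_{\xi\in W^*}v_\xi\,\omega^{\xi(\vc)}.
\]
Its \emph{terms} are the linear forms $\xi$ with $v_\xi\ne0$. When we restrict $\Phi$ to a subspace, forms with equal restrictions merge and their coefficients add. Hence every term of the restriction comes from at least one term of $\Phi$. Moreover, a term that merges with no other term survives with its coefficient. Composing with a linear map never increases the number of terms.

\begin{fact}\label{fact:uncertainty}
A nonzero function with at most $T$ terms is nonzero on at least a $1/T$ fraction of $W$.
\end{fact}
\begin{proof}
Pass to a nonzero scalar coordinate, and let $\rho$ be the fraction of points where it is nonzero. Then $\max|\Phi|\le T\max|v_\xi|\le T\rho\max|\Phi|$.
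\end{proof}

\paragraph{Separating weights.}
Let $f$ and $g$ be as in \Cref{thm:main}. We call $\vw$ \emph{separating} if $\mu\mapsto\langle\vw,\mu\rangle$ is injective on the set of exponent vectors that occur in $f$ or $g$.

\begin{fact}[\cite{KS01}]\label{fact:ks}
Let $p_1>\max(d,6nH^2)$ be a prime. For more than two thirds of the integers $0\le t<p_1$, the vector $\vw^{(t)}=(t^{i-1}\bmod p_1)_{i\in[n]}$ is separating.
\end{fact}
\begin{proof}
There are fewer than $2H^2$ pairs of distinct exponent vectors. Each pair is distinct modulo $p_1$, so it collides for at most $n-1$ values of $t$.
\end{proof}

\paragraph{Dense interpolation.}
Let $P_0$ and $Q_0\ne0$ be integer polynomials in at most three variables, of individual degree at most $D$. Suppose we can evaluate $P_0/Q_0$ wherever $Q_0\neq0$. Query all points with coordinates in $[3D+1]$. Then solve a linear system for a pair $(P,Q)\ne(0,0)$ of individual degree at most $D$, such that $P=(P_0/Q_0)Q$ at every point that received an answer. The polynomial $Q_0(PQ_0-QP_0)$ vanishes on the whole grid, so it is zero. Hence $Q\neq0$ and $P/Q=P_0/Q_0$. Linear algebra, and gcd computations in a fixed number of variables over $\Q$ or a cyclotomic field, take deterministic time polynomial in the size of the dense representation.

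\section{A local-to-global theorem for sparse functions}\label{sec:local}

Throughout this section $\F=\F_p$. In the first two subsections we fix integers $m\ge b\ge1$ and $N\ge2$, and set
\begin{equation}\label{eq:param}
h=\lfloor(2N)^{1/b}\rfloor+1,\qquad R=\lceil3mbh\log_2N\rceil,\qquad K=400mR,\qquad\epsilon=\frac{2R}{K}=\frac1{200m}.
\end{equation}
We assume that $p>K$, and regard $[K]$ as a subset of $\F$.

\subsection{Isolating a term}

Identify a linear form $\xi$ on $\F^m$ with the polynomial $\xi(u)=\sum_{i}\xi(\ve_i)u^{i-1}$. For $t\in\F$, let $B_t\subseteq\F^m$ be the span of the vector $(1,u,\dots,u^{m-1})$ and its first $b-1$ derivatives, evaluated at $u=t$. Then $\dim B_t\le b$, and two forms agree on $B_t$ exactly when their difference is divisible by $(u-t)^b$.

Let $S$ be a set of linear forms on $(\F^m)^k$. We say that $\xi\in S$ is \emph{$t$-isolated} if no other member of $S$ agrees with $\xi$ on $B_t^k$. The following bounds do not depend on $k$.

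\begin{lemma}\label{lem:isolate}
Let $1\le|S|\le N$.
\begin{enumerate}
\item[(1)] Some $\xi\in S$ is $t$-isolated for all but at most $R$ values of $t$.
\item[(2)] On average over $t\in[K]$, at most $\epsilon|S|$ members of $S$ are not $t$-isolated.
\item[(3)] A nonzero function on $(\F^m)^k$ with at most $N$ terms is nonzero somewhere on $B_t^k$, for some $t\in[K]$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first prove (1) for $k=1$, with the better bound $2mbh$. Consider the polynomials $Q(u,v_0,\dots,v_{b-1})$ of degree less than $mbh$ in $u$ and less than $h$ in each $v_j$. For such a $Q$, the univariate polynomial
\[
Q[\xi]:=Q(u,\xi(u),\xi'(u),\dots,\xi^{(b-1)}(u))
\]
has degree less than $2mbh$. There are $mbh\cdot h^b>2mbh\,|S|$ coefficients, so some nonzero $Q$ satisfies $Q[\xi]=0$ for all $\xi\in S$. Choose one of least total degree in the $v_j$. It involves some $v_j$; let $j$ be the largest such index, and put $Q_j=\partial Q/\partial v_j$. Since $h<p$, we have $Q_j\ne0$. By minimality, $Q_j[\xi]\ne0$ for some $\xi\in S$.

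Suppose that another member $\xi+\eta$ of $S$ agrees with $\xi$ on $B_t$. Then $\eta$ vanishes at $t$ to some order $r$ with $j<b\le r<m$. Expand $0=Q[\xi+\eta]-Q[\xi]$ in the derivatives of $\eta$. One summand is $Q_j[\xi]\,\eta^{(j)}$. Every other summand is a multiple of some $\eta^{(i)}$ with $i<j$, or of a product of two derivatives of order at most $j$. So every other summand vanishes at $t$ to order more than $r-j$. As $p>m$, the derivative $\eta^{(j)}$ vanishes to order exactly $r-j$. Hence $Q_j[\xi](t)=0$, and this happens for at most $2mbh$ values of $t$.

For general $k$, we prove the bound $3mbh\log_2|S|$ by induction on $|S|$. It is trivial for $|S|=1$. Otherwise choose one of the $k$ blocks on which the members of $S$ are not all equal, and let $S_1$ be the set of their restrictions to that block. Apply the case $k=1$ to $S_1$ to get $\xi_1$, and to $S_1\setminus\{\xi_1\}$ to get $\xi_2$. The forms $\xi_1$ and $\xi_2$ agree on $B_t$ for fewer than $m$ values of $t$. So each of them is $t$-isolated in $S_1$ for all but $3mbh$ values of $t$. One of the two is the restriction of at most half of the members of $S$. Applying the induction hypothesis to those members proves (1).

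For (2), remove the members of $S$ one at a time, each time choosing one given by (1) for the set that remains. There are at most $R|S|$ pairs $(\xi,t)$ such that $\xi$ agrees on $B_t^k$ with a form removed later. In a class of two or more forms that agree on $B_t^k$, all but the last are counted in this way. So at most $2R|S|=\epsilon K|S|$ pairs $(\xi,t)$ are not isolated.

Finally, (3) follows from (1), because $K>R$ and an isolated term survives restriction.
\end{proof}

\subsection{Gluing sparse functions on a space of matrices}

Let $E=\F^m\otimes\F^m$. For $s,s',t\in[K]$, define the \emph{strips}
\[
Y_s=B_s\otimes\F^m,\qquad Y_{s,s'}=Y_s+Y_{s'},\qquad Z_t=\F^m\otimes B_t .
\]
Note that $Y_{s,s}=Y_s$. A basis of $B_s+B_{s'}$ identifies $Y_{s,s'}$ with some $(\F^m)^k$, and $(B_s+B_{s'})\otimes B_t$ with $B_t^k$. So \Cref{lem:isolate} applies to the terms of a function on $Y_{s,s'}$, and we may call such a term $t$-isolated. In the same way, a term on $Z_t$ may be $s$-isolated, with respect to $B_s\otimes B_t$.

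\begin{lemma}\label{lem:glue}
Let $\Phi$ be a function on the union of the strips, with at most $N/3$ terms on each strip. Let $\sigma_1$ be the average number of its terms on $Y_s$. Then some function on $E$ with at most $2\sigma_1$ terms agrees with $\Phi$ on every $Y_s$ and every $Z_t$.
\end{lemma}

\begin{proof}
We show the following, assuming only that $\Phi$ has at most $N$ terms on each strip. If $\sigma_1=0$, then $\Phi$ vanishes on all $Y_s$ and $Z_t$. If $\sigma_1>0$, then subtracting a suitable multiple of one character of $E$ lowers $\sigma_1$ by at least $1/2$. The lemma follows by repeating this step. There are at most $2\sigma_1\le 2N/3$ subtractions, so the number of terms on a strip never exceeds $N$.

\smallskip\noindent\emph{Comparing the numbers of terms.}
Let $\sigma_2$ and $\sigma_3$ be the average numbers of terms on $Y_{s,s'}$ and on $Z_t$. The $t$-isolated terms on $Y_{s,s'}$ give distinct terms on $(B_s+B_{s'})\otimes B_t$, which is a subspace of $Z_t$. So $(1-\epsilon)\sigma_2\le\sigma_3$ by \Cref{lem:isolate}(2). Likewise $(1-\epsilon)\sigma_3\le\sigma_1$. Therefore
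\[
\sigma_2-\sigma_1\le4\epsilon\sigma_1,\qquad\sigma_2\le2\sigma_1,\qquad\sigma_3\le2\sigma_1 .
\]
This settles the case $\sigma_1=0$. Assume from now on that $\sigma_1>0$.

\smallskip\noindent\emph{Choosing a term.}
Let $\xi$ be a term on $Y_s$. Call $(s',t)$ \emph{good} for $(s,\xi)$ if the following hold.
\begin{enumerate}
\item[(a)] Exactly one term $\hat\xi$ on $Y_{s,s'}$ restricts to $\xi$, and no other term on $Y_{s,s'}$ agrees with $\hat\xi$ on $Y_{s'}$.
\item[(b)] The term $\hat\xi$ is $t$-isolated.
\item[(c)] Some $s$-isolated term on $Z_t$ agrees with $\xi$ on $B_s\otimes B_t$.
\end{enumerate}
We bound the number of $\xi$ that fail, on average over $(s,s',t)$.

Suppose there are $M$ terms on $Y_{s,s'}$, and $M_s$ and $M_{s'}$ terms on $Y_s$ and $Y_{s'}$. At most $2(M-M_s)$ terms on $Y_{s,s'}$ share their restriction to $Y_s$ with another term, and similarly for $s'$. So on average at most $4(\sigma_2-\sigma_1)\le16\epsilon\sigma_1$ terms $\xi$ fail (a). At most $\epsilon\sigma_2\le2\epsilon\sigma_1$ satisfy (a) and fail (b). The $t$-isolated terms on $Y_s$ give distinct terms on $B_s\otimes B_t$, and each of these comes from a term on $Z_t$. So at most $\epsilon\sigma_1+\epsilon\sigma_3\le3\epsilon\sigma_1$ fail (c).

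The total is at most $21\epsilon\sigma_1$. Hence we can fix $(s,\xi)$ such that all but a $21\epsilon$ fraction of the pairs $(s',t)$ are good.

\smallskip\noindent\emph{Extending the term.}
Let $(s',t)$ be good, and let $\xi_{s'}$ be the restriction of $\hat\xi$ to $Y_{s'}$. By (a), $\xi_{s'}$ is a term on $Y_{s'}$, with the same coefficient as $\xi$. Let $\eta_t$ be the term in (c). Being $s$-isolated, it is the only term on $Z_t$ that agrees with $\xi$ on $B_s\otimes B_t$. In particular it does not depend on $s'$.

By (b), the restriction of $\hat\xi$ to $(B_s+B_{s'})\otimes B_t$ is a term there. So it comes from a term on $Z_t$, and that term must be $\eta_t$. It follows that
\begin{equation}\label{eq:agree}
\xi_{s'}\text{ and }\eta_t\text{ agree on }B_{s'}\otimes B_t .
\end{equation}

For at least half of the values of $t$, all but a $42\epsilon$ fraction of the $s'$ are good. Choose a set $J$ of $m$ such values. As $42\epsilon m<1/4$, at least $3K/4$ values of $s'$ are good for all $t\in J$ at once.

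The vectors $v_t=(1,t,\dots,t^{m-1})\in B_t$ with $t\in J$ form a basis of $\F^m$. Define a linear form $\Xi$ on $E$ by $\Xi(u\otimes v_t)=\eta_t(u\otimes v_t)$. By \eqref{eq:agree}, $\Xi$ restricts to $\xi_{s'}$ for at least $3K/4$ values of $s'$. Subtract from $\Phi$ the character $\omega^\Xi$, multiplied by the coefficient of $\xi$. This removes a term from each of these strips $Y_{s'}$, and adds at most one term to each of the others. So $\sigma_1$ drops by at least $1/2$.
\end{proof}

For the recursion, the glued function must also agree with $\Phi$ on prescribed subspaces that need not lie in any strip. We achieve this by enlarging the strips. Let $\tau\subseteq E$ be a subspace of dimension at most $b^2$. Write the elements of $\tau$ as $\sum_i\ve_i\otimes v_i$, and let $\tau_i\subseteq\F^m$ be the space of all $v_i$ that occur. Put
\[
\hat\tau=\sum_{i\in[m]}\ve_i\otimes\tau_i,\qquad U_i=\hat\tau+\ve_i\otimes\F^m .
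\]
Let $\cF(\tau)$ consist of $\tau$ and of the subspaces $Y+U_i$, where $Y$ is a strip and $i\in[m]$. It has at most $3mK^2$ members. Each has dimension at most $2bm+mb^2+m=m(b+1)^2$.

\begin{lemma}\label{lem:link}
Let $\mathcal{T}$ be a nonempty family of subspaces of $E$ of dimension at most $b^2$, and let $\cF=\bigcup_{\tau\in\mathcal{T}}\cF(\tau)$. Let $\Phi$ be a function on the union of $\cF$, with at most $T'\le N/4$ terms on each member. Then some function on $E$ with at most $2T'$ terms agrees with $\Phi$ on every $\tau\in\mathcal{T}$.
\end{lemma}

\begin{proof}
By \Cref{lem:isolate}(3), a function on $E$ with at most $2T'$ terms is determined by its values on the strips $Z_t$. We refer to this as uniqueness.

Fix $\tau\in\mathcal{T}$ and $i\in[m]$. For each strip $Y$, the function $(M,u)\mapsto\Phi(M+u)$ has at most $T'$ terms on $Y\times U_i$. Expand it in the characters of $U_i$, and apply \Cref{lem:glue} to each coefficient. The averages $\sigma_1$ of these coefficients sum to at most $T'$. So we obtain a function $X_i$ on $E\times U_i$, with at most $2T'$ terms, such that
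\[
X_i(M,u)=\Phi(M+u)\qquad\text{for all }M\in Z_t,\ t\in[K],\ u\in U_i .
\]

Fix $u\in U_i$, and consider the function
\[
(M,v)\mapsto X_i(M+v,u)-X_i(M,u+v)
\]
on $E\times(\ve_i\otimes\F^m)\cong(\F^m)^{m+1}$. It has at most $4T'$ terms. It vanishes when $M\in Z_t$ and $v\in\ve_i\otimes B_t$, because then $M+v\in Z_t$. By \Cref{lem:isolate}(3), it is identically zero.

For $u\in\hat\tau$, the function $X_i(\cdot,u)$ does not depend on $i$, by uniqueness. Call it $X(\cdot,u)$. We have shown that $X(M+v,u)=X(M,u+v)$ whenever $u\in\hat\tau$ and $v\in\ve_i\otimes\tau_i$ for some $i$. Applying this for $i=1,\dots,m$ in turn gives
\[
X(v,0)=X(0,v)=\Phi(v)\qquad\text{for all }v\in\hat\tau .
\]
So $X(\cdot,0)$ agrees with $\Phi$ on $\tau\subseteq\hat\tau$. By uniqueness again, $X(\cdot,0)$ is the same function for every $\tau\in\mathcal{T}$.
\end{proof}

\subsection{The recursion}

\begin{proof}[Proof of \Cref{thm:local}]
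Let $N=4nT^2$, and let $k_0$ be the least integer $k\ge4$ with $2^{8k}\ge n$. As long as $k_i>4$, put $k_{i+1}=\lceil(3k_i+1)/4\rceil$. Then
\[
0\le k_{i+1}-4\le\tfrac34(k_i-4).
\]
So the sequence decreases to $k_\ell=4$ after $\ell=O(\log k_0)$ steps. Also $\ell\le k_0-4$, which gives $2^\ell\le n$ and $\sum_{i<\ell}k_i\le8k_0$.

At level $i<\ell$ we use the parameters $b_i=2^{k_i}$ and $m_i=b_i^4$. Let $K_i$ be given by \eqref{eq:param}, and let $p_0$ be the largest $K_i$ (or $1$, if $\ell=0$). Subspaces at level $i$ will have dimension at most $2^{8k_i}$, which equals $m_i^2$. Note that $m_i(b_i+1)^2\le2^{6k_i+2}\le2^{8k_{i+1}}$.

We have $K_i=O\big(m_i^3\,(2N)^{1/b_i}\log N\big)$. Moreover $\sum_i1/b_i\le1$, $\prod_im_i=\poly(n)$ and $\ell=O(\log\log N)$. Therefore
\begin{equation}\label{eq:size}
\prod_{i<\ell}m_iK_i\le\poly(n)\cdot2N\cdot O(\log N)^{\ell}=\poly(n,T).
\end{equation}

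\smallskip\noindent\emph{Probes.}
Let $W\subseteq\F^n$ be a subspace at level $i<\ell$, and let $E=\F^{m_i}\otimes\F^{m_i}$. Using the reduced echelon basis of $W$, fix linear maps $\lambda_W:E\to W$ and $\iota_W:W\to E$ with $\lambda_W\iota_W=\mathrm{id}$. The \emph{cells} of $W$ are the subspaces $\lambda_W(B_s\otimes B_t)$ with $s,t\in[K_i]$. They have dimension at most $b_i^2$, and we regard them as subspaces at level $i+1$. The \emph{probes} of $W$ are the probes of its cells. At level $\ell$, the only probe of $W$ is $W$ itself.

A nonzero function on $W$ with at most $N$ terms is nonzero on some cell. To see this, compose it with $\lambda_W$ and apply \Cref{lem:isolate}(3) twice. By induction, it is nonzero on some probe. We let $\cS$ be the list of probes of $\F^n$ at level $0$. This proves (1).

\smallskip\noindent\emph{The list $\cL$.}
We build a tree of pairs $(W,U)$ with $U\subseteq W$, starting from $(\F^n,\F^n)$ at level $0$. Let $(W,U)$ be at level $i<\ell$. Let $\mathcal{T}$ consist of the subspaces $\iota_W(\tau)$, where $\tau$ is a cell of $W$ or of $U$. Form $\cF$ as in \Cref{lem:link}. The children of $(W,U)$ are the pairs
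\[
\big(\lambda_W(P),\ \lambda_W(P\cap P')\big),\qquad P,P'\in\cF .
\]
They satisfy the dimension bound for level $i+1$, and there are $O(m_i^2K_i^8)$ of them. Let $\cL$ list all subspaces that occur at level $\ell$. By \eqref{eq:size}, it has size $\poly(n,T)$ and can be computed in the stated time. For each cell $\tau$ of $W$ or $U$, the pair $(\tau,\tau)$ is a child. So all probes of $W$ and $U$ belong to $\cL$.

\smallskip\noindent\emph{Proof of (2).}
A \emph{solution} on a subspace $W$ at level $i$ is a function on $W$ with at most $2^{\ell-i}T$ terms that agrees with $\Phi$ on all probes of $W$. Since $2\cdot2^\ell T\le N$, there is at most one. We claim that for every pair $(W,U)$ in the tree, $W$ has a solution, and its restriction to $U$ is the solution on $U$. At the root, this is (2).

At level $\ell$, take $\Phi$ itself. Now let $i<\ell$, and assume the claim for the children of $(W,U)$. For each $P\in\cF$, pull the solution on $\lambda_W(P)$ back to $P$. The functions so obtained on $P$ and $P'$ agree on $P\cap P'$, because both restrict to the pullback of the solution on $\lambda_W(P\cap P')$. So they define one function on the union of $\cF$, with at most $T'=2^{\ell-i-1}T\le N/4$ terms on each member.

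Let $X$ be the function on $E$ given by \Cref{lem:link}. Then $X\circ\iota_W$ has at most $2^{\ell-i}T$ terms. On every cell of $W$ or $U$, it agrees with the solution on that cell. Hence it is a solution on $W$, and its restriction is a solution on $U$.
\end{proof}

\section{Spurious common factors can be removed by local search}\label{sec:factors}

\paragraph{Parameters.}
Let $f$ and $g$ be as in \Cref{thm:main}. Choose primes $p_1$, $p$, $q$, each as small as possible, and integers $\Delta$, $T$, in the following order:
\[
p_1>\max(d,6nH^2),\quad\Delta=dp_1,\quad T=2\Delta^4H^2,\quad p>\max(p_0,\,2\Delta dnT),\quad q>2\Delta dp .
\]
Here $p_0$ comes from \Cref{thm:local} for $n$ and $T$. Let $\cL$ and $\cS$ be the lists from that theorem. All these numbers are $\poly(n,d,H)$. Put $\zeta=e^{2\pi i/q}$ and $\K=\Q(\zeta)$.

\paragraph{Restriction to tori.}
Fix a separating vector $\vw$ with entries in $\{0,\dots,p_1-1\}$. Let $F(\vx,z)$ and $G(\vx,z)$ be the polynomials $f(\vx z^\vw)$ and $g(\vx z^\vw)$, divided by the largest power of $z$ that divides both. Their degrees in $z$ are at most $\Delta$. Each nonzero coefficient of a power of $z$ is an integer times a single monomial in $\vx$. In particular, the degrees in $z$ do not drop at any point with nonzero coordinates.

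The substitution $\vx\mapsto\vx z^\vw$ is an automorphism of $\Q[\vx^{\pm1},z^{\pm1}]$. So $F$ and $G$ are coprime in $\Q(\vx)[z]$.

For $\alpha\in\{0,\dots,q-1\}^n$, let $\va=\zeta^\alpha$. For an $r\times n$ matrix $\pi$ with entries in $\{0,\dots,p-1\}$, put
\[
F_\pi(\vy,z)=F(\va\vy^\pi,z),\qquad G_\pi(\vy,z)=G(\va\vy^\pi,z).
\]
Let $C_\pi$ be their monic gcd in $\K(\vy)[z]$, and let $\delta(\alpha,\pi)$ be its degree. When $\pi$ has no rows, we write $\delta(\alpha)$. This is the degree of the spurious common factor on the curve $\va z^\vw$.

\begin{lemma}\label{lem:gcd}
\begin{enumerate}
\item[(1)] $C_\pi$ belongs to $\K[\vy^{\pm1}][z]$. If $\pi'$ is obtained from $\pi$ by deleting rows, then $\delta(\alpha,\pi)\le\delta(\alpha,\pi')$. In case of equality, $C_{\pi'}$ is obtained from $C_\pi$ by setting the deleted variables to $1$.
\item[(2)] If $\vy_1,\vy_2\in(\C^*)^r$ and $\vy_1^\pi=\vy_2^\pi$, then $C_\pi(\vy_1,z)=C_\pi(\vy_2,z)$.
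\item[(3)] There is $\vk\in\{0,\dots,q-1\}^r$ with $\delta(\alpha+\pi^{\mathsf T}\vk\bmod q)\le\delta(\alpha,\pi)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The leading coefficient of $F_\pi$ is a unit of the integrally closed ring $\K[\vy^{\pm1}]$. So the monic divisors of $F_\pi$ have coefficients in that ring. Setting variables to $1$ turns $C_\pi$ into a monic common divisor of $F_{\pi'}$ and $G_{\pi'}$ of the same degree.

(2) Multiplying $\vy$ by $\vy_2/\vy_1$ fixes $F_\pi$ and $G_\pi$. Hence it fixes their monic gcd, which does not change when $\K$ is extended to $\C$.

(3) We may assume that $F$ and $G$ both involve $z$, as otherwise all the degrees $\delta$ are zero. The corank of the Sylvester matrix of two polynomials is the degree of their gcd. For $F_\pi$ and $G_\pi$, this matrix has order at most $2\Delta$, and its entries have degree at most $dp$ in each $y_j$. So a largest nonzero minor has individual degree less than $q$. It is therefore nonzero at some point $\vy=\zeta^\vk$. At this point, $\va\vy^\pi=\zeta^{\alpha+\pi^{\mathsf T}\vk}$.
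\end{proof}

\paragraph{A sparse witness for a common factor.}
Define the polynomials
\[
A_\pi=\frac{F_\pi}{C_\pi}\,\partial_zC_\pi,\qquad B_\pi=\frac{G_\pi}{C_\pi}\,\partial_zC_\pi .
\]
They satisfy $A_\pi G_\pi=B_\pi F_\pi$, and their degrees in $z$ are smaller than those of $F$ and $G$, respectively. The next lemma is the one step that needs the coefficients to be small. It is essential that its bound does not depend on $\pi$, $p$ or $q$.

\begin{lemma}\label{lem:sparse}
Together, $A_\pi$ and $B_\pi$ have at most $T$ monomials.
\end{lemma}

\begin{proof}
By symmetry, it suffices to show that $A_\pi$ has at most $\Delta^4H^2$ monomials.

First, its coefficients are algebraic integers. Indeed, at each finite place of $\K$, the Gauss norm $|\cdot|$ is multiplicative, and $|\partial_zC_\pi|\le|C_\pi|$. Hence $|A_\pi|\le|F_\pi|\le1$.

Next, let $P=\sum_iP_iz^i\in\C[z]$ have degree at most $\Delta$, and let $\theta$ be a root of $P$. The coefficient of $z^j$ in $P/(z-\theta)$ is
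\[
\sum_{i>j}P_i\theta^{i-j-1},\qquad\text{which for }\theta\ne0\text{ also equals}\qquad-\sum_{i\le j}P_i\theta^{i-j-1}.
\]
Use the first form if $|\theta|\le1$, and the second otherwise. In both cases, the coefficient vector of the quotient is a sum of at most $\Delta$ truncated shifts of that of $P$, with multipliers of modulus at most $1$. So $\|P/(z-\theta)\|_2\le\Delta\|P\|_2$. Summing over the roots of a divisor $C$ of $P$ gives $\|PC'/C\|_2\le\Delta^2\|P\|_2$.

Fix an embedding $\psi:\K\to\C$. If all $|y_j|=1$, then $P=\psi(F_\pi)(\vy,z)$ has $\|P\|_2\le H$. Applying the bound above and integrating over $\vy$, Parseval's identity gives $\|\psi(A_\pi)\|_2^2\le\Delta^4H^2$.

Now average over $\psi$. For a nonzero algebraic integer $\beta$, the product of the numbers $|\psi(\beta)|^2$ is at least $1$, so their average is at least $1$. Thus each monomial of $A_\pi$ contributes at least $1$.
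\end{proof}

\paragraph{The neighbors of a point.}
For each $L\in\cL$, fix a matrix $\pi_L$ with entries in $\{0,\dots,p-1\}$ whose rows form a basis of $L$. Let $\pi_{L,L'}$ be $\pi_L$ stacked on top of $\pi_{L'}$. The \emph{neighbors} of $\alpha$ are the vectors
\[
\alpha+\pi_{L,L'}^{\mathsf T}\vk\bmod q,
\]
where $L,L'\in\cL$ and $\vk$ has entries in $\{0,\dots,q-1\}$. There are at most $|\cL|^2q^{2^{33}}=\poly(n,d,H)$ of them.

\begin{proposition}\label{prop:descent}
If $\delta(\alpha)>0$, then $\alpha$ has a neighbor $\alpha'$ with $\delta(\alpha')<\delta(\alpha)$.
\end{proposition}

\begin{proof}
Suppose not. By \Cref{lem:gcd}(3) and (1), for all $L,L'\in\cL$,
\[
\delta(\alpha)\le\delta(\alpha,\pi_{L,L'})\le\delta(\alpha,\pi_L)\le\delta(\alpha).
\]
So all these degrees are equal.

\smallskip\noindent\emph{A locally sparse function.}
For $\vc\in L$, write $\vc=\pi_L^{\mathsf T}\vk$ over $\F_p$, and put $C_\vc(z)=C_{\pi_L}(\omega^\vk,z)$. This does not depend on $L$. Indeed, if also $\vc=\pi_{L'}^{\mathsf T}\vk'$, then \Cref{lem:gcd}(1) and (2) give
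\[
C_{\pi_L}(\omega^\vk,z)=C_{\pi_{L,L'}}\big((\omega^\vk,\mathbf{1}),z\big)=C_{\pi_{L,L'}}\big((\mathbf{1},\omega^{\vk'}),z\big)=C_{\pi_{L'}}(\omega^{\vk'},z).
\]
Write $F_\vc=F(\va\omega^\vc,z)$ and $G_\vc=G(\va\omega^\vc,z)$. On the union of $\cL$, define
\[
\Phi(\vc)=\big(F_\vc C_\vc'/C_\vc,\ G_\vc C_\vc'/C_\vc\big).
\]
We view $\Phi$ as taking values in the space of pairs of polynomials in $z$ of degrees less than $\deg_zF$ and $\deg_zG$. On $L$ we have $\Phi(\vc)=(A_{\pi_L},B_{\pi_L})(\omega^\vk,z)$. So $\Phi$ has at most $T$ terms on $L$, by \Cref{lem:sparse}.

\smallskip\noindent\emph{A global identity.}
By \Cref{thm:local}(2), there is a function $(A,B)$ on $\F_p^n$, with values in the same space and at most $nT$ terms, that agrees with $\Phi$ on the members of $\cS$. The functions $\vc\mapsto F_\vc$ and $\vc\mapsto G_\vc$ have at most $H$ terms each. So the function
\[
\vc\mapsto A(\vc)\,G_\vc-B(\vc)\,F_\vc
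\]
has at most $2HnT\le4nT^2$ terms. It vanishes on the members of $\cS$, so it is zero by \Cref{thm:local}(1).

\smallskip\noindent\emph{The contradiction.}
Since $\delta(\alpha)>0$, we have $A(\mathbf{0})=F_{\mathbf{0}}C_{\mathbf{0}}'/C_{\mathbf{0}}\ne0$. By \Cref{fact:uncertainty}, $A(\vc)\ne0$ for at least a $1/(nT)$ fraction of all $\vc\in\F_p^n$. For each such $\vc$, the polynomial $F_\vc$ divides $A(\vc)G_\vc$, and $\deg A(\vc)<\deg F_\vc$. So $F_\vc$ and $G_\vc$ have a common root, and $\mathrm{Res}_z(F,G)$ vanishes at $\va\omega^\vc$.

This resultant is a nonzero polynomial in $\vx$ of degree at most $2\Delta d$. The points $\va\omega^\vc$ form a grid of side $p$. By the Schwartz--Zippel lemma, the resultant vanishes on at most a $2\Delta d/p<1/(nT)$ fraction of the grid, a contradiction.
\end{proof}

\section{The interpolation algorithm}\label{sec:alg}

We first describe what the black box reveals. Let $\vw$ be separating, and let $\pi$ be either empty or a single row $\ve_i$. The function $\varphi(u^\alpha\vy^\pi z^\vw)$ involves at most three variables. Its numerator and denominator have individual degree at most $dq$. We compute it in lowest terms by dense interpolation (\Cref{sec:prel}), using only positive integer points.

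The reduced denominator divides $g(u^\alpha\vy^\pi z^\vw)$, which stays nonzero at $u=\zeta$ because $\vw$ is separating. So we may substitute $u=\zeta$. This gives $F_\pi/G_\pi$, which we put in lowest terms in $\K(\vy)[z]$ with a monic denominator. Call the result the \emph{reduced form} at $(\alpha,\pi)$.

For the empty matrix, let $\nu(\alpha)$ be the degree of the denominator of the reduced form. Then
\begin{equation}\label{eq:visible}
\nu(\alpha)=\deg_zG-\delta(\alpha).
\end{equation}

\begin{proof}[Proof of \Cref{thm:main}]
The algorithm is as follows.
\begin{description}
\item[Input:] The numbers $n$, $d$, $H$, and a black box for $\varphi=f/g$.
\item[Output:] The pair $(f,g)$, scaled so that its coefficients are coprime integers and the lexicographically leading coefficient of $g$ is positive.
\item[Algorithm:]\mbox{}
\begin{enumerate}
\item Compute the parameters of \Cref{sec:factors} and the list $\cL$.
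\item For each $0\le t<p_1$, set $\vw=\vw^{(t)}$ as in \Cref{fact:ks}, and do the following.
\begin{enumerate}
\item Set $\alpha=\mathbf{0}$.
\item While $\alpha$ has a neighbor $\alpha'$ with $\nu(\alpha')>\nu(\alpha)$, replace $\alpha$ by $\alpha'$.
\item For each $i\in[n]$, compute the reduced form at $(\alpha,\ve_i)$. Read off a candidate for $(f,g)$ as explained below.
\end{enumerate}
\item Return the candidate that occurs most often.
\end{enumerate}
\end{description}

Consider a run in which $\vw$ is separating. By \eqref{eq:visible}, each move in Step 2(b) lowers $\delta(\alpha)$, so there are at most $\Delta$ moves. By \Cref{prop:descent}, the loop ends with $\delta(\alpha)=0$. Then $\delta(\alpha,\ve_i)=0$ for all $i$, by \Cref{lem:gcd}(1). So no cancellation occurs in the reduced forms of Step 2(c).

Write $f=\sum_\mu f_\mu\vx^\mu$ and $g=\sum_\mu g_\mu\vx^\mu$, and let $\mu^*$ be the exponent vector of largest $\vw$-weight in $g$. The numerator of the reduced form at $(\alpha,\ve_i)$ has one power of $z$ for each monomial $\vx^\mu$ of $f$. This power does not depend on $i$, and its coefficient is
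\[
\frac{f_\mu}{g_{\mu^*}}\;\va^{\mu-\mu^*}\;y^{\mu_i-\mu_i^*}.
\]
The same holds for the denominator and $g$. Letting $i$ vary, we read off each vector $\mu-\mu^*$, and then each ratio $f_\mu/g_{\mu^*}$ and $g_\mu/g_{\mu^*}$. No variable divides both $f$ and $g$, so $-\mu^*$ is the coordinatewise minimum of the vectors $\mu-\mu^*$. This determines $(f,g)$ up to a constant, which we normalize as specified in the output.

Such a run computes $\poly(n,d,H)$ reduced forms. Each of them involves at most three variables, and degrees and bit lengths bounded by $\poly(n,d,H)$. So the run takes $\poly(n,d,H)$ bit operations. We stop any run that exceeds this bound or meets an undefined operation, and it then produces no candidate.

By \Cref{fact:ks}, more than two thirds of the runs use a separating vector. All of these produce the same, correct, candidate. Hence Step 3 returns it.
\end{proof}

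\end{document}
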